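\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\One{\mathbf{1}}
\def\drm{\mathrm{d}}
\def\irm{\mathrm{i}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\Leb{\mathrm{Leb}}
\def\hmin{h_{\min}}
\def\hmax{h_{\max}}

\title{Wavelet Analysis of the Multifractal Spectrum of\\ L\'evy-Driven Heat Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local Besov smoothness and the multifractal spectrum of solutions of nonlinear stochastic heat equations driven by a pure-jump L\'evy white noise, in space at a fixed time and in time at a fixed position. The answer depends only on the dimension, the order of the equation, and the Blumenthal-Getoor index of the noise. For the density of a superprocess with stable branching, this settles two questions left open by Mytnik and Wachtel: their formula for the spectrum holds for all H\"older exponents simultaneously, and it holds at the exponent one. We also show that the continuity thresholds of Chong, Dalang, and Humeau are sharp for multiplicative noise. The proof carries the wavelet analysis of L\'evy white noise of Aziznejad and Fageot over to noises whose characteristic exponent depends on the solution.
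\end{abstract}

\section{Introduction and Main Results}

This paper concerns the fine regularity of stochastic heat equations with jumps. We ask which H\"older exponents the solution takes, and how large the set of points with a given exponent is. We obtain four results.

\begin{enumerate}
\item \emph{The Multifractal Spectrum.} We compute the spectrum for nonlinear equations in any dimension. The jumps may have both signs, and the L\'evy measure need not be stable or regularly varying. This is a counterpart for stochastic partial differential equations of S.~Jaffard's theorem on L\'evy processes \cite{Jaf99}.

\item \emph{Superprocesses with Stable Branching.} L.~Mytnik and V.~Wachtel \cite{MW15} found the spectrum of the density of these processes for each fixed exponent other than $1$. They left open whether one null set serves for all exponents, and whether the formula holds at $1$. Both answers are positive (Corollary \ref{cor:super}).

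\item \emph{Critical Smoothness and Unboundedness.} We identify the local Besov smoothness for every integrability parameter. This gives the optimal H\"older exponents below a critical value of the index of the noise, and local unboundedness above it.

\item \emph{Wavelet Estimates without Independence.} S.~Aziznejad and J.~Fageot \cite{AF20} locate a L\'evy white noise in Besov spaces by bounding its wavelet coefficients from both sides. Their lower bounds use the independence of coefficients with disjoint supports. We give a martingale estimate that replaces independence when the noise is multiplied by a function of the solution.
\end{enumerate}

\subsection{Local Smoothness and Spectrum of a Function}

Let $f$ be locally integrable on an open set $\cO\subset\R^m$. We write $B_p^\tau$ for the Besov space $B^\tau_{p,p}(\R^m)$, where $0<p\le\infty$. The \emph{local smoothness} of $f$ on an open set $U\subset\cO$ is
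\[
\tau_p(f,U)=\sup\{\tau\in\R : \chi f\in B_p^\tau \text{ for every } \chi\in C_c^\infty(U)\}.
\]
When $f$ is continuous, its \emph{H\"older exponent} $h_f(x)$ is the supremum of the $H\ge0$ such that $|f(x')-P(x')|=O(|x'-x|^H)$ as $x'\to x$, for some polynomial $P$. We set
\[
E_h=\{x\in\cO : h_f(x)=h\}.
\]
The \emph{multifractal spectrum} of $f$ on $U$ is the map $h\mapsto\dim(E_h\cap U)$. Here $\dim$ is the Hausdorff dimension, with $\dim\emptyset=-\infty$.

\subsection{Local Smoothness and Spectrum of L\'evy-Driven Heat Equations}

Let $d\ge1$ and $0<\alpha\le2$. We consider the equation
\begin{equation}\label{eq:spde}
\partial_t u=-(-\Delta)^{\alpha/2}u+b(u)+\sigma(u)\,w \qquad\text{on }(0,\infty)\times\R^d,
\end{equation}
where $b$ and $\sigma$ are continuous and have at most linear growth. The noise $w$ is a space-time L\'evy white noise relative to a filtration $(\mathcal F_s)$ that satisfies the usual conditions. It has characteristic exponent $\Psi$, L\'evy measure $\nu$, and no Gaussian part. Its \emph{Blumenthal-Getoor index} is
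\[
\beta=\inf\Big\{q>0:\int_{|\ell|\le1}|\ell|^q\,\nu(\drm\ell)<\infty\Big\}.
\]

Points of space-time are denoted by $z=(s,y)$. Let $G(s,y)$ be the heat kernel of $-(-\Delta)^{\alpha/2}$, extended by zero for $s\le0$. A \emph{solution} is a predictable field $u$ such that, for every $z$, almost surely,
\begin{equation}\label{eq:mild}
u(z)=u^0(z)+\langle M,G(z-\cdot)\rangle,\qquad M=b(u)+\sigma(u)\,w .
\end{equation}
The bracket is the It\^o integral over $(0,\infty)\times\R^d$. The term $u^0(s,\cdot)$ is the convolution of $G(s,\cdot)$ with the initial condition, which is an $\mathcal F_0$-measurable bounded function or finite measure. We do not need the solution to be unique.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item[(i)] We have $0<\beta<\min(2,1+\alpha/d)$. If $\beta<1$, there is no drift: $b=0$ and $\Psi(\xi)=\int(\mathrm e^{\irm\xi\ell}-1)\,\nu(\drm\ell)$.
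\item[(ii)] There are exponents $r>\theta\ge0$, with $\theta\ge1$ if $b\ne0$, such that for every $q>\beta$ and $T>0$,
\begin{align*}
&|\Psi(\sigma(v)\xi)|\le C(1+|v|)^\theta(1+|\xi|)^q &&\text{for } v,\xi\in\R,\\
&\E|\Psi(\sigma(u(z))\xi)|\le C|\xi|^r,\quad \E|u(z)|^r\le C &&\text{for } |\xi|\le1,\ z\in(0,T]\times\R^d.
\end{align*}
\item[(iii)] If $\alpha<2$, then $\min(\beta,r)>d/(d+\alpha)$.
\end{enumerate}
\end{assumption}

Given (i) and (iii), condition (ii) holds in the usual setting of Lipschitz coefficients, a bounded deterministic initial condition, and a noise with a finite moment of some order larger than $\beta$. We check this in Section \ref{sec:examples}.

We study two \emph{sections} $f$ of the solution. Each comes with a domain $\cO\subset\R^m$ and two scaling exponents $a$ and $\kappa$.
\begin{itemize}
\item The \emph{space section} at a fixed time $t>0$ is $f=u(t,\cdot)$. Here $\cO=\R^d$ and $(m,a,\kappa)=(d,d,\alpha)$.
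\item For $\alpha=2$, the \emph{time section} at a fixed point $y_0$ is $f=u(\cdot,y_0)$. Here $\cO=(0,\infty)$ and $(m,a,\kappa)=(1,d/2,d/2)$.
\end{itemize}
In both cases, we set
\begin{equation}\label{eq:exponents}
\hmin=\frac\kappa\beta-a,\qquad \hmax=\hmin+\frac m\beta,\qquad D(h)=\beta(h-\hmin).
\end{equation}
The noise is active on the random set $\cA=\{x\in\cO:\sigma(f(x))\ne0\}$.

\begin{theorem}\label{thm:main}
Let $u$ be a solution of \eqref{eq:spde} that satisfies Assumption \ref{ass}, and let $f$ be one of its sections. Then $f$ is almost surely locally integrable. If $\hmin>0$, it has a continuous version, which we use. Almost surely, the following statements hold for every open set $U\subset\cO$ with $\Leb(U\cap\cA)>0$.
\begin{itemize}
\item For every $0<p\le\infty$,
\begin{equation}\label{eq:tau}
\tau_p(f,U)=\hmin+\frac{m}{\max(p,\beta)}.
\end{equation}
\item If $\hmin<0$, then $f$ is essentially unbounded on $U$.
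\item If $\hmin>0$, then $\hmin\le h_f(x)\le\hmax$ at every $x\in\cA$, and
\begin{equation}\label{eq:spectrum}
\dim(E_h\cap U)=\beta(h-\hmin)\qquad\text{for every } h\in[\hmin,\hmax].
\end{equation}
\end{itemize}
\end{theorem}

The condition $\hmin>0$ reads $\beta<\alpha/d$ for the space section and $\beta<1$ for the time section. In these ranges, $\hmin$ is the optimal exponent of local H\"older continuity. Moreover, \eqref{eq:tau} and \eqref{eq:spectrum} show that the Frisch-Parisi formula
\[
\dim(E_h\cap U)=\inf_{p>0}\big(m+p\,(h-\tau_p(f,U))\big)
\]
holds on $[\hmin,\hmax]$.

\subsection{Spectrum of Superprocesses with Stable Branching}

Let $X$ be the superprocess on $\R$ with symmetric $\alpha$-stable motion and branching mechanism $\lambda\mapsto-c_1\lambda+c_2\lambda^\beta$, where $c_1\in\R$ and $c_2>0$. It starts from a finite measure $X_0$. Our $\beta$ is denoted by $1+\beta$ in \cite{FMW10,MW15}. When $1<\beta<\alpha\le2$, the measure $X_t$ has a continuous density at each fixed time $t>0$ \cite{MP03,FMW10}.

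\begin{corollary}\label{cor:super}
Let $1<\beta<\alpha\le2$ and $t>0$, and let $f$ be the continuous density of $X_t$. Almost surely, for every open set $U$ with $X_t(U)>0$,
\[
\dim(E_h\cap U)=\beta(h+1)-\alpha\qquad\text{for every } h\in\Big[\frac\alpha\beta-1,\ \frac{\alpha+1}\beta-1\Big].
\]
No other H\"older exponent occurs at a point where $f>0$.
\end{corollary}

\begin{proof}
The process $X$ jumps by masses $\ell\delta_y$, with a compensator proportional to $\drm s\,X_s(\drm y)\,\ell^{-1-\beta}\drm\ell$. Its density $u$ satisfies \eqref{eq:mild}, where $M$ is $c_1u$ plus the compensated sum of these jumps \cite[Section 1]{FMW10}. On an extension of the probability space, this sum equals $u^{1/\beta}w$ for a centered, spectrally positive $\beta$-stable noise $w$; see \cite{Myt02} and \cite[Theorem II.7.4]{IW89}.

Thus $b(v)=c_1v$, $\sigma(v)=v_+^{1/\beta}$, and $|\Psi(\sigma(v)\xi)|=Cv_+|\xi|^\beta$. We also have $\E u(s,\cdot)=\mathrm e^{c_1s}G(s,\cdot)*X_0$. We absorb $c_1$ into the kernel and apply inequality \eqref{eq:tail} below, which does not use Assumption \ref{ass}. On bounded time intervals, this gives
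\[
\Prob(|u(z)-\E u(z)|>\zeta)\le C\zeta^{-\beta}\int G(z-z')^\beta\,\E u(z')\,\drm z'\le C\zeta^{-\beta}\,\E u(z).
\]
The last step uses $G(s,\cdot)\le Cs^{-1/\alpha}$ and the semigroup property. The process restarted at time $t/2$ therefore satisfies Assumption \ref{ass} with $\theta=1$ and any $r\in(1,\beta)$. Theorem \ref{thm:main} applies with $\cA=\{f>0\}$.
\end{proof}

\subsection{Related Works on Jump Processes and L\'evy-Driven Equations}

We state earlier results in the notation \eqref{eq:exponents}.

\emph{L\'evy Processes and Fields.} The spectrum of L\'evy processes was found in \cite{Jaf99}. It has since been obtained for L\'evy fields \cite{DJ12}, linear fractional stable motion \cite{Bal14}, and jump diffusions \cite{Yan18}. Aziznejad and Fageot \cite{AF20} showed that a non-Gaussian L\'evy white noise on $\R^d$ has local smoothness $d/\max(p,\beta)-d$ when its upper and lower indices agree. Formula \eqref{eq:tau} says that the space section gains $\alpha/\beta$ derivatives over this value.

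\emph{Superprocesses.} The continuity of the density was studied by Mytnik and Perkins \cite{MP03}. Fleischmann, Mytnik, and Wachtel identified $\hmin$ as the optimal local H\"older exponent \cite{FMW10} and studied the exponent at a fixed point \cite{FMW11}. The closest result to ours is that of \cite{MW15}: for each fixed $h\in[\hmin,\hmax)\setminus\{1\}$, the formula of Corollary \ref{cor:super} holds almost surely. Corollary \ref{cor:super} makes the null set independent of $h$, adds the exponent $1$ and the endpoint $\hmax$, and excludes larger exponents where the density is positive. The local dimensions of the measure $X_t$, which are a different quantity, were studied by Balan\c ca \cite{Bal16}.

\emph{Stochastic Heat Equations.} For $\alpha=2$, Chong, Dalang, and Humeau \cite{CDH19} proved the continuity of space sections for $\beta<2/d$ and of time sections for $\beta<1$. They proved unboundedness beyond these thresholds for additive noise whose L\'evy measure is close to a stable one near the origin. Yang and Zhou \cite{YZ17} obtained spatial H\"older continuity of every order below $\hmin$ for $d=1$ and one-sided stable noise. To our knowledge, the spectrum was not known for any equation of the form \eqref{eq:spde} with multiplicative noise, apart from the results on superprocesses above.

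\subsection{Outline of the Proof and the Use of Wavelets}

Put $Q=m+\kappa$. A wavelet coefficient of $f$ at scale $2^{-j}$ is $2^{ja}$ times the integral of $M$ against a function concentrated on a space-time box of volume $2^{-jQ}$. It should exceed $2^{-jh}$ when the box contains a jump of size $2^{-j(h+a)}$. This has probability about $2^{-j(m-D(h))}$, so we expect $2^{jD(h)}$ such coefficients per unit volume.

We make this precise by following the plan of \cite{AF20}.
\begin{itemize}
\item For \emph{positive results}, we bound fractional moments of the coefficients through the characteristic exponent. The exponent is now a predictable random function.
\item For \emph{negative results}, we select coefficients carried by disjoint boxes, isolate one jump, and apply the Borel-Cantelli lemma across scales.
\end{itemize}
The second step meets a new obstacle. A large jump changes $\sigma(u)$, and the noise that follows could cancel it. Cancellation requires two large displacements in the same box. We show that this is unlikely to happen in many boxes at once, however the boxes influence each other.

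The idea that single jumps just before time $t$ create the singularities of the density is due to \cite{MP03,FMW10,MW15}. The passage from the distribution of large coefficients to the spectrum follows the analysis of random wavelet series in \cite{Jaf00,AJ02}.

Section \ref{sec:prelim} collects the tools. Section \ref{sec:moments} contains the upper and lower estimates for $M$, and Section \ref{sec:near} describes the solution near a section. The wavelet coefficients are studied in Section \ref{sec:coeff}, and Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:discussion} gives examples and lists the cases that remain open.

\section{Preliminaries: Predictable Exponents, Heat Kernels, and Wavelets}\label{sec:prelim}

We work on a bounded time interval and set $r_0=\min(r,\beta,1)$. The letter $q$ always denotes an exponent in $(\beta,1+\alpha/d)$. Constants may depend on $q$, on the time interval, on the wavelet, and on a compact set $\cK\subset\cO$. They do not depend on the scale or the position.

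\subsection{The Predictable Characteristic Exponent}

For $v,\lambda\in\R$, we define
\[
\Psi_v(\xi)=\irm b(v)\xi+\Psi(\sigma(v)\xi),\qquad
\Theta(v,\lambda)=\frac1{\sqrt{2\pi}}\int_\R|\Psi_v(\lambda\xi)|\,\mathrm e^{-\xi^2/2}\,\drm\xi .
\]
Assumption \ref{ass} gives
\begin{equation}\label{eq:Theta}
\Theta(v,\lambda)\le C(1+|v|)^\theta(1+|\lambda|)^q,\qquad
\E\,\Theta(u(z),\lambda)\le C(|\lambda|^{r_0}+|\lambda|^q).
\end{equation}
Let $\phi(\lambda)=1-\mathrm e^{-\lambda^2/2}$, which is the Gaussian average of $1-\cos(\lambda\xi)$. Keeping only the real part of $\Psi_v$, we get
\begin{equation}\label{eq:jumprate}
\Theta(v,\lambda)\ge\int\phi(\sigma(v)\lambda\ell)\,\nu(\drm\ell)\ge\tfrac12\,\nu\{\ell:|\sigma(v)\lambda\ell|>4\}.
\end{equation}

We call a predictable field $\Phi$ \emph{admissible} if it vanishes for large times and $\E\int\Theta(u(z),\Phi(z))\,\drm z<\infty$. By \eqref{eq:Theta}, this is the case for a deterministic function in $L^{r_0}\cap L^q$ multiplied by the indicator of a predictable set. For admissible $\Phi$, we set
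\[
Z_s=\langle M,\Phi\One_{(0,s]\times\R^d}\rangle,\qquad V_s=\int_{(0,s]\times\R^d}\Theta(u(z),\Phi(z))\,\drm z .
\]
We use the following standard facts; see \cite{CK15} and \cite[Theorem II.2.42]{JS03}. The process $Z$ is a semimartingale with no continuous martingale part. It jumps by $\Phi(z)\sigma(u(z))\ell$ when $w$ has a jump of size $\ell$ at $z$. For every $\xi\in\R$, the process
\begin{equation}\label{eq:ito}
\mathrm e^{\irm\xi Z_s}-\int_0^s\!\!\int_{\R^d}\mathrm e^{\irm\xi Z_{s'}}\,\Psi_{u(s',y)}(\xi\Phi(s',y))\,\drm y\,\drm s'
\end{equation}
is a martingale. Finally, no two jumps of $w$ occur at the same time.

\subsection{Scaling of the Heat Kernel}

We write $f=u\circ\iota$ and introduce dilations $\delta_j$, $j\in\Z$, as follows:
\begin{align*}
\iota(x)&=(t,x), & \delta_j(s,y)&=(2^{j\alpha}s,2^jy) &&\text{for the space section},\\
\iota(x)&=(x,y_0), & \delta_j(s,y)&=(2^js,2^{j/2}y) &&\text{for the time section}.
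\end{align*}
In both cases, $\delta_j$ multiplies lengths along the section by $2^j$, and
\[
\det\delta_j=2^{jQ},\qquad G\circ\delta_j=2^{-ja}G,\qquad Q/a=1+\alpha/d .
\]
The \emph{box} of scale $j$ centered at $z$ is $B_j(z)=z+\delta_j^{-1}[-1,1]^{1+d}$.

For every multi-index $n$, we have
\begin{equation}\label{eq:kernel}
|\partial_y^nG(1,y)|\le C_n(1+|y|)^{-d-\alpha-|n|}.
\end{equation}
The case $n=0$ is classical. The others follow because $\partial_{y_i}G$ is $-2\pi y_i$ times the kernel in dimension $d+2$; see \cite{BJ07}. For $\alpha=2$, the decay is Gaussian and $G$ is smooth away from the origin. With Assumption \ref{ass}(iii), it follows that $G\in L^{q'}((0,T]\times\R^d)$ whenever $r_0\le q'<Q/a$.

\subsection{Wavelets and Hausdorff Dimension}

We use tensor-product Daubechies wavelets on $\R^m$. We say that they have \emph{order} $R$ if they are of class $C^R$ and the mother wavelets are orthogonal to polynomials of degree less than $R$. We always take $R>\max(\hmax+1,Q/r_0)$. For a mother wavelet $\psi$, we set
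\[
x_{j,k}=2^{-j}k,\qquad c_{j,k}=2^{jm}\int f(x)\,\psi(2^jx-k)\,\drm x ,
\]
whenever $\psi(2^j\cdot-k)$ is supported in $\cO$. We use four known results.

\begin{enumerate}
\item[(W1)] \emph{Besov spaces} \cite[Section 1.2]{Tri08}. Let $R$ be large enough in terms of $\tau$ and $p$. Then $\chi f\in B_p^\tau$ for all $\chi\in C_c^\infty(U)$ if and only if
\begin{equation}\label{eq:besov}
\sum_j2^{j(\tau p-m)}\sum_{x_{j,k}\in\cK}|c_{j,k}|^p<\infty
\end{equation}
for each mother wavelet and each compact set $\cK\subset U$, with the usual change for $p=\infty$.

\item[(W2)] \emph{Embeddings.} We have $\tau_p(f,U)\ge\tau_q(f,U)-m(1/q-1/p)_+$.

\item[(W3)] \emph{Pointwise regularity} \cite{Jaf91}. Let $0<H<R$. If $h_f(x)>H$, then
\begin{equation}\label{eq:pointwise}
|c_{j,k}|\le C(2^{-j}+|x-x_{j,k}|)^H
\end{equation}
for $j$ large and $x_{j,k}$ near $x$. Conversely, if $f$ is locally H\"older continuous of some positive order and \eqref{eq:pointwise} holds for every mother wavelet, then $h_f(x)\ge H$.

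\item[(W4)] \emph{Mass transference} \cite{BV06}. Let $W\subset\R^m$ be an open ball, let $0<D<m$, and let $B(x_n,r_n)$ be balls with $r_n\to0$. Suppose that almost every point of $W$ lies in infinitely many of the balls $B(x_n,r_n^{D/m})$. Then $W\cap\limsup_nB(x_n,r_n)$ has infinite $D$-dimensional Hausdorff measure.
\end{enumerate}

\section{Moment Estimates for the Forcing Term}\label{sec:moments}

\subsection{Upper Bound}

\begin{proposition}\label{prop:upper}
Let $\Phi$ be admissible. Then $\phi(Z)-V$ is a supermartingale and, for every $\zeta>0$,
\begin{equation}\label{eq:tail}
\Prob(|\langle M,\Phi\rangle|>\zeta)\le3\,\E\int\Theta(u(z),\Phi(z)/\zeta)\,\drm z .
\end{equation}
In particular, for a deterministic function $g$,
\begin{equation}\label{eq:taildet}
\Prob(|\langle M,g\rangle|>\zeta)\le C\int\big(|g/\zeta|^{r_0}+|g/\zeta|^q\big).
\end{equation}
\end{proposition}

\begin{proof}
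By \eqref{eq:ito}, the process
\[
1-\cos(\xi Z_s)-\int_{(0,s]\times\R^d}|\Psi_{u(z)}(\xi\Phi(z))|\,\drm z
\]
is a supermartingale. Its Gaussian average over $\xi$ is $\phi(Z)-V$. Since $\phi(1)>1/3$, Markov's inequality applied to $\Phi/\zeta$ gives \eqref{eq:tail}. Then \eqref{eq:taildet} follows from \eqref{eq:Theta}.
\end{proof}

\subsection{Lower Bound}

The next estimate takes the place of independence. Each integral in it is small with high probability. If the total intensity of large jumps is high, however, one of the integrals is large.

\begin{proposition}\label{prop:lower}
Let $\Phi_1,\dots,\Phi_n$ be admissible, with $\Phi_i\Phi_{i'}=0$ for $i\ne i'$. Assume that $\int\Theta(u(z),\Phi_i(z))\,\drm z\le\omega$ almost surely for every $i$, where $0<\omega\le1/2$ is a constant. Set
\[
\Lambda=\sum_{i=1}^n\int\nu\{\ell:|\Phi_i(z)\sigma(u(z))\ell|>4\}\,\drm z .
\]
Then, for every integer $N\ge1$ and every $L>0$,
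\[
\Prob\Big(\max_i|\langle M,\Phi_i\rangle|\le1,\ \Lambda\ge L\Big)\le(9n\omega^2)^N+4^N\mathrm e^{-L/2}.
\]
\end{proposition}

\begin{proof}
We say that an admissible field \emph{exits} if its process $Z$ satisfies $|Z_s|\ge1$ for some $s$.

\textbf{Step 1: joint exits.} Consider any $k$ admissible fields with disjoint supports, each satisfying $V_\infty\le\omega$. We claim that
\begin{equation}\label{eq:joint}
\Prob(\text{all $k$ fields exit})\le(3\omega)^k .
\end{equation}
Stop each pair $(Z^i,V^i)$ at the exit time of $Z^i$. By Proposition \ref{prop:upper}, $Y^i=\phi(Z^i)+\omega-V^i$ is a bounded nonnegative supermartingale that starts at $\omega$. These processes have no continuous martingale parts and no common jumps. Integration by parts therefore shows that $\prod_iY^i$ is a supermartingale. If all the fields exit, its final value is at least $3^{-k}$. This proves \eqref{eq:joint}.

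\textbf{Step 2: cancellation is rare.} Let $T_i$ be the exit time of the process $Z^i$ associated with $\Phi_i$. We call the index $i$ \emph{double} if both $\Phi_i\One_{s\le T_i}$ and $\Phi_i\One_{s>T_i}$ exit. These $2n$ fields have disjoint supports. By \eqref{eq:joint} and a union bound,
\[
\Prob(\text{at least $N$ indices are double})\le n^N(3\omega)^{2N}.
\]
Suppose that $i$ is not double and that $Z^i$ has a jump larger than $4$ in absolute value. The jumps of $Z^i$ before and after $T_i$ are at most $2$ in absolute value, so the large jump occurs at $T_i$. Hence $|Z^i_{T_i}|>3$ and $|\langle M,\Phi_i\rangle|>2$.

\textbf{Step 3: large jumps are frequent.} Let $\mathcal N_s$ be the number of indices $i$ such that $Z^i$ has had such a jump by time $s$. This counting process has a continuous compensator $\Lambda'$, and $2^{-\mathcal N_s}\mathrm e^{\Lambda'_s/2}$ is a nonnegative local martingale. By \eqref{eq:jumprate}, each index contributes at most $2\omega\le1$ to $\Lambda$. Thus $\Lambda'_\infty\ge\Lambda-\mathcal N_\infty$, and
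\[
\Prob(\mathcal N_\infty<N,\ \Lambda\ge L)\le2^N\mathrm e^{(N-L)/2}\le4^N\mathrm e^{-L/2}.
\]
If $\mathcal N_\infty\ge N$ and fewer than $N$ indices are double, Step 2 gives an index with $|\langle M,\Phi_i\rangle|>2$.
\end{proof}

\section{The Solution Near a Section}\label{sec:near}

The solution is singular at the jumps of $M$, so it is in general unbounded in every space-time neighborhood of the section. We control it by separating the scales of the kernel.

Using a smooth partition of unity in time, we write $G=\sum_{i\in\Z}2^{ia}K\circ\delta_i$. Here $K(s,y)=\chi(s)G(s,y)$ for a nonnegative function $\chi\in C_c^\infty((0,\infty))$. We set
\[
u_i(z)=2^{ia}\langle M,K(\delta_i(z-\cdot))\rangle,\qquad
\bar u_j=u^0+\sum_{i\le j}u_i,\qquad \tilde u_j=u-\bar u_j .
\]
On our bounded time interval, only finitely many negative indices $i$ contribute, and we discard the others. We have $\tilde u_j(z)=\langle M,G_j(z-\cdot)\rangle$, where $G_j=\sum_{i>j}2^{ia}K\circ\delta_i$. By scaling,
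\begin{equation}\label{eq:Gj}
\int G_j^{\,q'}\le C2^{-j(Q-aq')}\qquad\text{for } r_0\le q'<Q/a .
\end{equation}

\begin{lemma}\label{lem:sup}
Each $u_i$ has a continuous version. For every box $B$ of scale $i$ and every $\zeta>0$,
\[
\Prob\Big(\sup_B|u_i|>2^{ia}\zeta\Big)\le C2^{-iQ}(\zeta^{-r_0}+\zeta^{-q}).
\]
\end{lemma}

\begin{proof}
Multiply $z'\mapsto K(z'-z)$ by a smooth cutoff equal to $1$ on $[-1,1]^{1+d}$, and expand the product in a Fourier series on a larger cube. For $z'\in[-1,1]^{1+d}$, we obtain
\[
K(z'-z)=\sum_{n\ge1}e_n(z')K_n(z),
\]
where the $e_n$ are real trigonometric monomials ordered by degree, with $|e_n|\le1$. By \eqref{eq:kernel} and scaling, $\|K_n\|_{L^{r_0}}+\|K_n\|_{L^q}$ decays faster than every power of $n$.

Let $B=B_i(z_0)$. We apply \eqref{eq:taildet} to each $K_n(\delta_i(\cdot-z_0))$, with the threshold $\zeta/(2n^2)$, and sum over $n$. This gives
\[
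\Prob\Big(\sum_n|\langle M,K_n(\delta_i(\cdot-z_0))\rangle|>\zeta\Big)\le C2^{-iQ}(\zeta^{-r_0}+\zeta^{-q}).
\]
The corresponding series for $u_i$ therefore converges uniformly on $B$ almost surely, and it satisfies the stated bound.
\end{proof}

From now on, each $\bar u_j$ is continuous and adapted, hence predictable.

\begin{proposition}\label{prop:fubini}
The field $u$ is continuous in probability, and $f$ is almost surely locally integrable. For $\varphi\in C_c(\cO)$, almost surely,
\begin{equation}\label{eq:fubini}
\int\big(f-u^0\circ\iota\big)\varphi=\Big\langle M,\int G(\iota(x)-\cdot)\,\varphi(x)\,\drm x\Big\rangle .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:taildet} and \eqref{eq:Gj}, for $j\ge0$ and $\eta>0$,
\begin{equation}\label{eq:remainder}
\sup_z\Prob(|\tilde u_j(z)|>\eta)\le C_\eta2^{-j(Q-aq)}.
\end{equation}
This tends to zero, which proves continuity in probability.

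Cover $\iota(\cK)$ by $O(2^{im})$ boxes $B$ of scale $i$, and put $\mu_B=2^{-ia}\sup_B|u_i|$. By Lemma \ref{lem:sup}, the probability that some $\mu_B$ exceeds $1$ is $O(2^{-i\kappa})$. Almost surely, this happens for only finitely many $i$. Choose $q'$ with $\max(q,1)<q'<Q/a$. Lemma \ref{lem:sup} and H\"older's inequality give $\E\min(\mu_B,1)\le C2^{-iQ/q'}$. Hence
\[
\sum_i\|u_i\circ\iota\|_{L^1(\cK)}\le C\sum_i2^{i(a-m)}\sum_B\mu_B<\infty\qquad\text{almost surely}.
\]
Together with \eqref{eq:remainder}, this shows that $\bar u_j\circ\iota\to f$ in $L^1(\cK)$ almost surely.

The analogue of \eqref{eq:fubini} for each $u_i$ follows from Riemann sums and \eqref{eq:taildet}. We sum these identities over $i$. The integrands on the right are dominated by $\int G(\iota(x)-\cdot)|\varphi(x)|\,\drm x$. This function belongs to $L^{r_0}\cap L^q$ on our time interval: locally by Minkowski's inequality in $L^{q'}$, and at spatial infinity by the decay of $G$. We can thus pass to the limit with \eqref{eq:taildet}.
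\end{proof}

The first bound in Assumption \ref{ass}(ii) holds for every $\theta>\beta$, by the linear growth of $\sigma$. When $\hmin>0$, that is, when $\beta<\kappa/a$, we may therefore assume that $\theta<\kappa/a$, and we do so.

\begin{proposition}\label{prop:near}
Suppose that $\hmin>0$. Then $f$ has a continuous version and, almost surely, for every compact set $\cK\subset\cO$,
\begin{equation}\label{eq:near1}
\lim_{j\to\infty}\ \sup_{x\in\cK}\ \sup_{z\in B_j(\iota(x))}|\bar u_j(z)-f(x)|=0 .
\end{equation}
Moreover, there is $\epsilon_0>0$ such that, for every $\eta>0$ and $j\ge0$,
\begin{equation}\label{eq:near2}
\sup_z\E\big[(1+|\tilde u_j(z)|)^\theta\,\One_{|\tilde u_j(z)|>\eta}\big]\le C_\eta2^{-j(m+\epsilon_0)}.
\end{equation}
\end{proposition}

\begin{proof}
Choose $q$ with $\max(\beta,\theta)<q<\kappa/a$, and $\epsilon>0$ with $(a+\epsilon)q<\kappa$. The union of the boxes $B_i(\iota(x))$, $x\in\cK$, is covered by $O(2^{im})$ boxes of scale $i$. By Lemma \ref{lem:sup}, the probability that $|u_i|$ exceeds $2^{-i\epsilon}$ somewhere on this union is $O(2^{-i(\kappa-(a+\epsilon)q)})$. Almost surely, this happens for only finitely many $i$.

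It follows that $\bar u_j\circ\iota$ converges locally uniformly, and its limit is a continuous version of $f$. Since $B_j(z)\subset B_i(z)$ for $i\le j$, the terms with large $i$ are uniformly small in \eqref{eq:near1}. The finitely many other terms are continuous, so \eqref{eq:near1} holds.

For \eqref{eq:near2}, write $\tilde u_j(z)=I+I'$, where $I$ is the integral against $\sigma(u)w$ and $I'$ the integral against $b(u)$. Put $r_1=\min(r,q)>\theta$. We have $\E|\Psi(\sigma(u(z))\xi)|\le C(|\xi|^{r_1}+|\xi|^q)$. Proposition \ref{prop:upper}, applied to $\sigma(u)w$ alone, and \eqref{eq:Gj} give
\[
\Prob(|I|>\zeta)\le C2^{-j(Q-aq)}\zeta^{-r_1}\qquad\text{for }\zeta\ge1 .
\]
Hence $\E[|I|^\theta\One_{|I|>1}]\le C2^{-j(Q-aq)}$. If $b\ne0$, then $\theta\ge1$ and $q>1$, and Minkowski's inequality gives $\E|I'|^\theta\le C(\int G_j)^\theta\le C2^{-j(Q-aq)}$. With \eqref{eq:remainder}, these bounds prove \eqref{eq:near2} for $\epsilon_0=\kappa-aq$.
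\end{proof}

\section{Wavelet Coefficients of a Section}\label{sec:coeff}

For a mother wavelet $\psi$ of order $R$, we define
\[
g(z)=\int G(\iota(x)-\iota(0)-z)\,\psi(x)\,\drm x,\qquad g_{j,k}(z)=g\big(\delta_j(z-\iota(x_{j,k}))\big).
\]
By \eqref{eq:fubini} and scaling,
\begin{equation}\label{eq:coeff}
c_{j,k}=2^{ja}\langle M,g_{j,k}\rangle+O(2^{-jR}).
\end{equation}
The error comes from the smooth function $u^0\circ\iota$. It is uniform over $x_{j,k}\in\cK$, with a constant that may be random.

The function $g$ is locally in $L^{\max(q,1)}$ by Minkowski's inequality. The derivatives of $G$ of order $R$ along the section are locally bounded away from the origin, and they are homogeneous of degree $-a-R$ for the dilations. Taylor's formula and the vanishing moments of $\psi$ then give $|g|\le C2^{-iR}$ outside $\delta_i[-1,1]^{1+d}$, for large $i$. Consequently $g\in L^{r_0}\cap L^q$, and
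\begin{equation}\label{eq:gtail}
\int_{\R^{1+d}\setminus\delta_i[-1,1]^{1+d}}\big(|g|^{r_0}+|g|^q\big)\le C2^{-i(r_0R-Q)}\qquad\text{for } i\ge0 .
\end{equation}
Moreover, $g\ne0$, because the adjoint heat operator maps it to the measure $\psi(x)\,\drm x$ on the section through the origin. We fix $c_0>0$ and a bounded set $S\subset\R^{1+d}$ of positive measure on which $|g|\ge c_0$.

\subsection{Positive Results}

\begin{proposition}\label{prop:positive}
Almost surely, $\tau_p(f,\cO)\ge\hmin+m/\max(p,\beta)$ for every $0<p\le\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:taildet}, we have $\Prob(|\langle M,g_{j,k}\rangle|>\zeta)\le C2^{-jQ}\zeta^{-q}$ for $0<\zeta\le1$. There are $O(2^{jm})$ points $x_{j,k}$ in $\cK$, and $Q>m$. Almost surely, only finitely many of these integrals therefore exceed $1$ in absolute value. The same tail bound, used with a slightly smaller exponent, gives
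\[
\E\min(|\langle M,g_{j,k}\rangle|,1)^q\le C2^{-jQ}.
\]
In view of \eqref{eq:coeff}, the series \eqref{eq:besov} with $p=q$ converges almost surely when $\tau<Q/q-a$. By (W1), $\tau_q(f,\cO)\ge Q/q-a$. We let $q$ decrease to $\beta$ along a sequence and apply (W2).
\end{proof}

\subsection{Negative Results}

Given $h$ and $\gamma$, let $F_j$ be the set of points within distance $2^{-j\gamma}$ of some $x_{j,k}$ such that $|c_{j,k}|\ge2^{-jh}$.

\begin{proposition}\label{prop:negative}
Let $\hmin<h<\hmax$ and $0<\gamma<D(h)/m$. For every mother wavelet of large enough order, there is an infinite deterministic set $J$ of scales with the following properties.
\begin{enumerate}
\item[(i)] For every $x\in\cO$, $\Prob(x\in\cA\setminus F_j)\to0$ as $j\to\infty$ in $J$.
\item[(ii)] If $\hmin>0$, then, almost surely, every compact subset of $\cA$ is contained in $F_j$ for all large $j\in J$.
\end{enumerate}
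\end{proposition}

\begin{proof}
\textbf{Step 1: parameters.} We fix a small $\epsilon>0$, and then a large order $R$. We set
\[
\zeta=2^{-j(h+a)},\qquad \rho=\zeta^{-\beta}2^{-jQ}=2^{-j(m-D(h))}.
\]
Both tend to zero geometrically in $j$. We also set
\[
q=\beta+\epsilon^2,\qquad j'=\lfloor(1-\epsilon^2)j\rfloor,\qquad n=\lceil2^{2j\epsilon^2}/\rho\rceil,\qquad A=2^{j\epsilon}.
\]
All estimates below are for large $j$. The constants implied by $O(\epsilon^2)$ depend on neither $\epsilon$ nor $R$.

Let $J$ be the set of scales such that
\begin{equation}\label{eq:J}
\nu\{|\ell|>j\zeta\}\ge\zeta^{-\beta}2^{-j\epsilon^2}.
\end{equation}
This set is infinite. Otherwise, we would have $\nu\{|\ell|>\lambda\}=O(\lambda^{-\beta'})$ as $\lambda\to0$ for some $\beta'<\beta$, which contradicts the definition of $\beta$.

We write $B^k=B_{j'}(\iota(x_{j,k}))$ and $S^k=\iota(x_{j,k})+\delta_j^{-1}S\subset B^k$. Then
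\begin{equation}\label{eq:budget}
\int_{B^k}(1+|g_{j,k}|/\zeta)^q\le C\big(2^{-j'Q}+\zeta^{-q}2^{-jQ}\big)\le\rho\,2^{jO(\epsilon^2)}.
\end{equation}
For $x\in\cO$, choose $n$ points of the lattice $3\cdot2^{-j'}\Z^m$ that are closest to $x$. Let $I(x)$ be the set of indices $k$ such that $x_{j,k}$ is one of these points. The boxes $B^k$, $k\in I(x)$, are disjoint. For small $\epsilon$ and $k\in I(x)$,
\begin{equation}\label{eq:distance}
|x-x_{j,k}|\le C2^{-j'}n^{1/m}\le\tfrac12\,2^{-j\gamma}.
\end{equation}

We split $\langle M,g_{j,k}\rangle=X_k+Y_k+Z_k$, where the three terms are the integrals over
\[
\R^{1+d}\setminus B^k,\qquad B^k\cap\{|u|>A\},\qquad B^k\cap\{|u|\le A\},
\]
respectively. By \eqref{eq:coeff}, almost surely, for large $j$ and $x_{j,k}\in\cK$,
\begin{equation}\label{eq:implication}
|X_k|\le\zeta,\quad|Y_k|\le\zeta,\quad|Z_k|>4\zeta\qquad\Longrightarrow\qquad|c_{j,k}|\ge2^{-jh}.
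\end{equation}

\textbf{Step 2: the term $X_k$.} We have $j-j'\ge\epsilon^2j$. By \eqref{eq:taildet} and \eqref{eq:gtail}, if $R$ is large enough,
\[
\Prob(|X_k|>\zeta)\le C\zeta^{-q}2^{-jQ}2^{-(j-j')(r_0R-Q)}\le2^{-j(m+1)}.
\]
By the Borel-Cantelli lemma, almost surely, $|X_k|\le\zeta$ for all large $j$ and all $x_{j,k}\in\cK$.

\textbf{Step 3: the term $Z_k$.} We apply Proposition \ref{prop:lower} to the fields
\[
\Phi_k=(4\zeta)^{-1}g_{j,k}\One_{B^k}\One_{|u|\le A},\qquad k\in I(x).
\]
By \eqref{eq:Theta} and \eqref{eq:budget}, we can take $\omega=A^\theta\rho\,2^{jO(\epsilon^2)}$. For small $\epsilon$, we then have $\omega\le1/2$ and $9n\omega^2\le\rho^{1/2}$.

Let $\mathcal E_j(x)$ be the event that
\[
|u|\le A\qquad\text{and}\qquad|\sigma(u)|\ge\frac{16}{c_0j}
\]
on at least half of $\bigcup_{k\in I(x)}S^k$, in Lebesgue measure. At a point of $S^k$ where these inequalities hold, $|\ell|>j\zeta$ implies $|\Phi_k\sigma(u)\ell|>4$. For $j\in J$, \eqref{eq:J} thus gives, on $\mathcal E_j(x)$,
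\[
\Lambda\ge\tfrac12\,n\,\Leb(S)\,2^{-jQ}\zeta^{-\beta}2^{-j\epsilon^2}\ge\tfrac12\,\Leb(S)\,2^{j\epsilon^2}.
\]
We fix $N$ such that $\rho^{N/2}\le2^{-j(m+1)}$. Proposition \ref{prop:lower} yields
\begin{equation}\label{eq:main}
\Prob\Big(\mathcal E_j(x)\cap\Big\{\max_{k\in I(x)}|Z_k|\le4\zeta\Big\}\Big)\le C2^{-j(m+1)}\qquad\text{for } j\in J .
\end{equation}
It remains to control $Y_k$ and $\mathcal E_j(x)$.

\textbf{Step 4: proof of (i).} The moment bound on $u$ gives $\E[(1+|u(z)|)^\theta\One_{|u(z)|>A}]\le CA^{\theta-r}$. By \eqref{eq:tail}, \eqref{eq:Theta}, and \eqref{eq:budget},
\[
\sum_{k\in I(x)}\Prob(|Y_k|>\zeta)\le nA^{\theta-r}\rho\,2^{jO(\epsilon^2)}\le2^{-j\epsilon(r-\theta)+jO(\epsilon^2)},
\]
which tends to zero for small $\epsilon$.

The sets $S^k$, $k\in I(x)$, shrink to the point $\iota(x)$, where $u$ is continuous in probability. Since $\sigma$ is continuous, Fubini's theorem and Markov's inequality show that $\Prob(\{x\in\cA\}\setminus\mathcal E_j(x))\to0$. Statement (i) now follows from Step 2 and from \eqref{eq:distance}, \eqref{eq:implication}, and \eqref{eq:main}.

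\textbf{Step 5: proof of (ii).} Fix a deterministic compact set $\cK\subset\cO$ and consider all the indices with $x_{j,k}\in\cK$. Let $Y'_k$ be the integral of $g_{j,k}$ against $M$ over the predictable set
\[
B^k\cap\{|u|>A\}\cap\{|\bar u_{j'}|\le A/2\}.
\]
On this set, $|u|\le2|\tilde u_{j'}|$ and $|\tilde u_{j'}|>1$. By \eqref{eq:tail}, \eqref{eq:near2}, and \eqref{eq:budget},
\[
\Prob(|Y'_k|>\zeta)\le C2^{-j'(m+\epsilon_0)}.
\]
Similarly, by \eqref{eq:near2} and Markov's inequality,
\[
\Prob\big(|\tilde u_{j'}|>\eta\text{ on more than half of }S^k\big)\le C_\eta2^{-j'(m+\epsilon_0)}.
\]
For small $\epsilon$, both bounds are summable over the $O(2^{jm})$ indices $k$ and over $j$.

By \eqref{eq:near1}, almost surely, $|\bar u_{j'}|\le A/2$ on every $B^k$ for large $j$. The local property of the stochastic integral then gives $Y_k=Y'_k$. We combine this with the Borel-Cantelli lemma and use \eqref{eq:near1} again. Almost surely, for every rational $\eta>0$, all large $j$, and all $x_{j,k}\in\cK$,
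\[
|Y_k|\le\zeta,\qquad\text{and}\qquad|u-f(x_{j,k})|\le2\eta\ \text{ on at least half of }S^k .
\]

Now let $\cK$ run through a sequence of compact sets whose interiors exhaust $\cO$. As $f$ and $\sigma$ are continuous, the set $\cA$ is open, and $|\sigma(f)|$ is bounded below on each of its compact subsets. Taking $\eta$ small, we see that $\mathcal E_j(x)$ holds at all the points $x$ of such a subset once $j$ is large.

Finally, we apply the Borel-Cantelli lemma to \eqref{eq:main}, with $x\in2^{-j}\Z^m\cap\cK$ and $j\in J$. By \eqref{eq:distance} and \eqref{eq:implication}, for large $j\in J$, every such grid point in a given compact subset of $\cA$ is within $\frac12 2^{-j\gamma}$ of some $x_{j,k}$ with $|c_{j,k}|\ge2^{-jh}$. Since $\gamma<1$, every point is within $\frac12 2^{-j\gamma}$ of the grid for large $j$. This proves (ii).
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

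\begin{proof}[Proof of Theorem \ref{thm:main}]
Local integrability and continuity were proved in Section \ref{sec:near}. We use Proposition \ref{prop:negative} only for rational $h$ and $\gamma$ and for countably many wavelets. For each such choice, part (i), Fubini's theorem, and Fatou's lemma show that, almost surely,
\begin{equation}\label{eq:measure}
\liminf_{j\in J}\Leb(\cK\cap\cA\setminus F_j)=0\qquad\text{for every compact set }\cK\subset\cO .
\end{equation}
We work on the event of probability one on which \eqref{eq:measure}, Proposition \ref{prop:positive}, and Proposition \ref{prop:negative}(ii) hold for all these choices. The rest of the proof is deterministic. Let $U$ be open, with $\Leb(U\cap\cA)>0$.

\medskip
\textbf{Local smoothness and unboundedness.} By \eqref{eq:measure}, there are $c>0$ and a compact subset of $U$ that, for infinitely many $j$, contains at least $c\,2^{j\gamma m}$ points $x_{j,k}$ with $|c_{j,k}|\ge2^{-jh}$. Then (W1) gives $\tau_p(f,U)\le h+m(1-\gamma)/p$. Letting $\gamma$ increase to $D(h)/m$, we get
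\[
\tau_p(f,U)\le h+\frac{m-D(h)}p .
\]
The limits $h\to\hmin$ and $h\to\hmax$ give the upper bound in \eqref{eq:tau}. The lower bound is Proposition \ref{prop:positive}.

If $\hmin<0$, we can take $h<0$. The coefficients above are then unbounded, which is impossible if $f\in L^\infty(U)$. From now on, we suppose that $\hmin>0$.

\medskip
\textbf{Range of the exponents.} Since $\tau_\infty(f,\cO)\ge\hmin$, we have $h_f\ge\hmin$ everywhere. Suppose that $x\in\cA$ and $h_f(x)>H$ for some $H\in(\hmax,\hmax+1)$. Choose $h$ close to $\hmax$ and $\gamma<D(h)/m$ close to $1$, so that $h<\gamma H$. By Proposition \ref{prop:negative}(ii), $x\in F_j$ for infinitely many $j$. Then \eqref{eq:pointwise} gives $2^{-jh}\le C2^{-j\gamma H}$ for these $j$, a contradiction. Hence $h_f\le\hmax$ on $\cA$.

\medskip
\textbf{Upper bound for the spectrum.} This is the argument of \cite{Jaf97}. Let $H\ge\hmin$, and choose $\tau$ with $m/\beta<\tau<\hmax$. By Proposition \ref{prop:positive}, the series \eqref{eq:besov} converges for $p=\beta$, with wavelets of large order $R>H$.

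By (W3), a point with $h_f(x)<H$ belongs to infinitely many of the balls $B(x_{j,k},|c_{j,k}|^{1/H})$ for which $|c_{j,k}|>2^{-jH}$. Here the centers stay in a neighborhood of $x$, and all mother wavelets are used. Put $D'=m+\beta(H-\tau)$, so that $0<D'<\beta H$. For these coefficients,
\[
|c_{j,k}|^{D'/H}\le2^{j(\beta H-D')}|c_{j,k}|^\beta=2^{j(\tau\beta-m)}|c_{j,k}|^\beta .
\]
The right-hand side is summable over $j$ and $x_{j,k}\in\cK$. Therefore $\dim\{h_f<H\}\le D'$. Letting $\tau$ increase to $\hmax$ and $H$ decrease to $h$, we obtain
\begin{equation}\label{eq:upperdim}
\dim\{x\in\cO:h_f(x)\le h\}\le D(h)\qquad\text{for every } h\ge\hmin .
\end{equation}
In particular, for $h>\hmin$, the set $\{h_f<h\}$ is a countable union of sets of dimension less than $D(h)$. Its $D(h)$-dimensional Hausdorff measure is thus zero.

\medskip
\textbf{Lower bound for $\hmin\le h<\hmax$.} Let $W$ be an open ball whose closure lies in $U\cap\cA$. Choose rational numbers $h_n\in(h,\hmax)$ that decrease to $h$, and rational numbers $\gamma_n$ with $D(h)<m\gamma_n<D(h_n)$. Proposition \ref{prop:negative}(ii), applied to $(h_n,\gamma_n)$, provides a wavelet $\psi_n$ and arbitrarily large scales $j_n$ such that $W\subset F_{j_n}$. We take $j_n\ge n$ so large that $\psi_n(2^{j_n}\cdot)$ is supported in $B(0,1/n)$ and
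\[
2^{-j_n\gamma_n}\le\frac1n,\qquad\int(1+|x|)^{h+1}|\psi_n(x)|\,\drm x\le2^{j_n/n}.
\]
Let $\mathcal B_n$ be the finite family of open balls $B(x_{j_n,k},2^{-j_n})$ such that $x_{j_n,k}$ is within $2^{-j_n\gamma_n}$ of $W$ and the coefficient for $\psi_n$ satisfies $|c_{j_n,k}|\ge2^{-j_nh_n}$. Let $F$ be the set of points of $W$ that lie in a ball of $\mathcal B_n$ for infinitely many $n$.

We claim that $h_f\le h$ on $F$. Suppose that $x\in F$ and $h_f(x)>H$ for some $H\in(h,h+1)$. Subtracting the approximating polynomial at $x$, we get, for infinitely many $n$,
\[
2^{-j_nh_n}\le|c_{j_n,k}|\le C2^{-j_nH}\int(1+|x'|)^H|\psi_n(x')|\,\drm x'\le C2^{-j_n(H-1/n)},
\]
where $C$ does not depend on $n$. This is impossible, which proves the claim.

Suppose that $h>\hmin$. For every $n$, the balls of $\mathcal B_n$ cover $W$ once their radii are raised to the power $D(h)/m$. By (W4), $F$ has infinite $D(h)$-dimensional measure. Since $\{h_f<h\}$ has measure zero, $\dim(E_h\cap U)\ge D(h)$.

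Suppose that $h=\hmin$. For every $n_0$, the union of the balls of $\mathcal B_n$, $n\ge n_0$, is open and dense in $W$. By Baire's theorem, $F$ is not empty, and it is contained in $E_{\hmin}$.

\medskip
\textbf{Lower bound for $h=\hmax$.} The set $\{h_f<\hmax\}$ has Lebesgue measure zero, and $h_f\le\hmax$ on $\cA$. Thus $E_{\hmax}$ contains almost every point of $U\cap\cA$, and $\dim(E_{\hmax}\cap U)=m$. Together with \eqref{eq:upperdim}, these lower bounds prove \eqref{eq:spectrum}.
\end{proof}

\section{Discussion and Examples}\label{sec:discussion}

\subsection{Application to Families of Equations}\label{sec:examples}

Besides superprocesses, we give two settings in which Assumption \ref{ass}(ii) holds. In both, the initial condition is bounded and deterministic, and conditions (i) and (iii) are assumed.

\emph{Lipschitz Coefficients.} Let $b$ and $\sigma$ be Lipschitz, and suppose that $\int|\ell|^r\nu(\drm\ell)<\infty$ for some $r$ with $\beta<r<\min(2,1+\alpha/d)$. If $\beta<1$, we may take $r\le1$. If $\beta\ge1$, we move the mean of $w$ into $b$. In both cases, $|\Psi(\xi)|\le C|\xi|^r$. There is then a unique solution whose $r$th moments are bounded on bounded time intervals \cite{SLB98,Cho17}. Condition (ii) holds with any $\theta\in(\beta,r)$. This includes the parabolic Anderson model $\sigma(v)=v$ with tempered or truncated stable noise.

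\emph{Bounded Coefficients.} Let $b=0$, let $\sigma$ be bounded, and suppose that $\int_{|\ell|>1}|\ell|^{r'}\nu(\drm\ell)<\infty$ for some $0<r'\le\min(\beta,1)$. Then $|\Psi(\xi)|\le C|\xi|^{r'}$ near the origin. By \eqref{eq:tail}, every solution has bounded moments of each order $r<r'$, so that (ii) holds with $\theta=0$. This includes additive symmetric stable noise.

Table \ref{table} lists the range $[\hmin,\hmax]$ of the exponents for some noises. On this range, the spectrum increases linearly from $0$ to $m$.

\begin{table}[ht]
\centering
\caption{H\"older Exponents of the Solution for $\alpha=2$}\label{table}
\medskip
\begin{tabular}{lcccc}
\hline\hline
Noise & $\beta$ & $d$ & Space section & Time section\\
\hline
inverse Gaussian & $1/2$ & $d\le3$ & $[4-d,\ 4+d]$ & $[d/2,\ d/2+2]$\\
inverse Gaussian & $1/2$ & $d\ge5$ & unbounded & $[d/2,\ d/2+2]$\\
normal inverse Gaussian & $1$ & $1$ & $[1,\ 2]$ & critical\\
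tempered stable & $1<\beta<2$ & $1$ & $[2/\beta-1,\ 3/\beta-1]$ & unbounded\\
tempered stable & $1<\beta<2$ & $2$ & unbounded & unbounded\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Final Remarks and Open Questions}

The following cases are not covered by Theorem \ref{thm:main}.
\begin{itemize}
\item \emph{The critical index.} When $\hmin=0$, formula \eqref{eq:tau} holds, but it does not decide whether the section is continuous. We expect the answer to depend on finer properties of $\nu$ than its index.

\item \emph{Other noises.} Assumption \ref{ass} excludes a Gaussian part. It also excludes the combination of an untruncated stable noise with $\sigma(v)=v$, for which the solution does not have enough moments.

\item \emph{Exceptional times.} Our null set does not depend on $h$, $p$, or $U$, but it depends on the section. Some dependence is unavoidable, since the solution has an atom in space at each jump time of $M$. We have not determined the spectrum at all times simultaneously.
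\end{itemize}

\end{document}
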